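\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\dr}{\ensuremath{\overline{\rm DR}}}
\newcommand{\lb}{\overline{\ln}\,}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\begin{document}

\begin{center}
{\large\bf THREE-LOOP THRESHOLD CORRECTIONS TO THE STRONG COUPLING\\[3pt]
IN SUPERSYMMETRIC GRAND UNIFIED THEORIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the GUT-scale matching conditions for the \dr\ gauge couplings
through three loops in renormalizable supersymmetric SU(5) theories.
The published supersymmetric conditions stop at one loop. Holomorphy
reduces the problem to the two-loop K\"ahler potential, for which we find
a non-abelian term that is absent from the general formula in the
literature. For minimal SU(5) we give the complete result for arbitrary
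heavy masses, including the third-generation Yukawa couplings. When the
heavy charged states are degenerate, the two- and three-loop terms shift
the prediction for $\alpha_s$ by less than $10^{-5}$ at our small and
large $\tan\beta$ reference points. At the latter the three-loop term is
the larger of the two.
\end{abstract}

\section{Introduction}

We begin by expressing the three-loop gauge threshold in terms of the
wave-function factors of the light fields. We then obtain these factors
at two loops, first in a general theory and then in minimal SU(5).
Finally we evaluate the corrections to the strong coupling and to
bottom-tau unification, for small and then for large $\tan\beta$.

Pierce$^{1}$ tested SU(5) models by means of two threshold corrections,
$\varepsilon_g=g_3/g_1-1$ and $\varepsilon_b=\lambda_b/\lambda_\tau-1$,
taken at the scale $M_{\rm GUT}$ where $g_1=g_2$. His conclusions for the
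minimal model rest on the one-loop formula$^{2}$
\begin{equation}
\varepsilon_g={3g^2\over40\pi^2}\ln{M_{H_3}\over M_{\rm GUT}}\ ,
\label{old}
\end{equation}
where $M_{H_3}$ is the color-triplet Higgs mass.

The rest of the analysis has since been carried much further. Three-loop
running is available,$^{3}$ and the supersymmetric QCD threshold is known
at three loops.$^{4}$ Martens et al.$^{3}$ singled out the two-loop GUT
threshold as the most important missing ingredient. Martens$^{5}$
computed it for a class of theories that includes the Georgi--Glashow
model, but not for supersymmetric SU(5), and recent supersymmetric
analyses$^{6}$ still match at one loop.

In this paper we go two orders beyond Eq.~(\ref{old}). Our starting point
is Shifman's observation$^{7}$ that heavy thresholds are one-loop exact
when written in terms of holomorphic parameters. The use of wave-function
factors to gain loop orders is also familiar from soft supersymmetry
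breaking.$^{8}$ To turn the exact statement into a relation among \dr\
couplings one needs a change of scheme, which we take from Jack, Jones,
North and Pickering.$^{9}$ One also needs the finite two-loop
wave-function factors at the threshold. We compute these, building on the
work of Groot Nibbelink and Nyawelo.$^{10}$

All parameters below are \dr\ parameters at the matching scale $\mu$.
Heavy masses are the tree-level functions of these parameters, and
$\lb x=\ln(x/\mu^2)$. We write $a=g^2/16\pi^2$ for the unified coupling,
$a_r$ ($r=1,2,3$) for the MSSM gauge couplings, and similarly
$a_t=|\lambda_t|^2/16\pi^2$ and so on. We neglect terms suppressed by
$M_{\rm SUSY}/M_{\rm GUT}$ or $M_{\rm GUT}/M_{\rm Planck}$.

\section{The gauge couplings}

Let the cubic superpotential be $\frac16Y_{ijk}\phi_i\phi_j\phi_k$, and
put $y=Y/4\pi$. For a gauge factor $r$, let $C_r$ be the adjoint Casimir,
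and let $c_r(i)$ and $\ell_r(i)$ be the Casimir and Dynkin index of the
multiplet $i$. Define $\langle O\rangle_r=\sum_i\ell_r(i)O_i$ and
$b_r=\langle1\rangle_r-3C_r$. The anomalous dimensions, taken diagonal to
lighten the notation, are$^{9}$
\begin{equation}
\gamma^{(1)}_i=\tfrac12\sum_{jk}|y_{ijk}|^2-2\sum_ra_rc_r,\qquad
\gamma^{(2)}_i=-\sum_{jk}|y_{ijk}|^2\gamma^{(1)}_j
-2\sum_ra_rc_r\bigl(\gamma^{(1)}_i-a_rb_r\bigr).
\label{gam}
\end{equation}
For a simple group, Ref.~9 gives $a=a_{\rm NSVZ}+\delta$, with
$$
{\delta\over a^2}=\cA+\tfrac{16}3Ca\cA+\tfrac43\langle\gamma^{(2)}\rangle
+\tfrac13\bigl(\langle\gamma^{(1)2}\rangle-Cb^2a^2\bigr)+\dots,\qquad
\cA=\langle\gamma^{(1)}\rangle-Cba .
$$
Substituting this into $1/(2a_{\rm NSVZ})+C\ln a_{\rm NSVZ}$ puts the NSVZ
equation in the form
\begin{equation}
{d{\cal H}_r\over d\ln\mu}=-b_r+2\langle\gamma\rangle_r,\qquad
{\cal H}_r={1\over2a_r}+C_r\ln a_r+F_r,
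\label{H}
\end{equation}
where, through second order,
\begin{equation}
F_r=\tfrac12\cA_r+\tfrac53C_ra_r\cA_r+\tfrac23\langle\gamma^{(2)}\rangle_r
+\tfrac16\bigl(\langle\gamma^{(1)2}\rangle_r-C_rb_r^2a_r^2\bigr).
\label{F}
\end{equation}
In the pure gauge theory this gives the $\beta$-function coefficients
$-3C$, $-6C^2$, $-21C^3$ and $-102C^4$, which agree with the direct
four-loop calculation.$^{11}$

We need Eq.~(\ref{F}) for a product group as well. At this order only two
structures vanish for a simple group without vanishing in general:
$$
\sum_{r'}a_{r'}\langle c_{r'}\rangle_r\,(a_rC_r-a_{r'}C_{r'}),\qquad
\sum_{r'}a_{r'}\langle c_{r'}\rangle_r\,
\bigl(a_r\langle1\rangle_r-a_{r'}\langle1\rangle_{r'}\bigr).
$$
Their coefficients are fixed by $N=2$ theories with bifundamental
hypermultiplets. These have no divergences beyond one loop, so $F_r$ must
vanish. Equation~(\ref{F}), with the full anomalous dimensions
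(\ref{gam}), does vanish for them, whereas no nonzero combination of the
two structures does. It therefore holds as written.

Next we identify ${\cal H}_r$ with the real part of the holomorphic
coupling, for fields normalized canonically at $\mu$. Both quantities obey
Eq.~(\ref{H}). As for any two mass-independent schemes, they differ by a
universal power series in the couplings. The lowest non-constant term of
this series is a homogeneous polynomial conserved by the one-loop flow. If
all $b_r>0$, that flow takes every coupling to zero in the infrared, so
the polynomial vanishes. Now add $n$ copies of vector-like matter without
Yukawa couplings. For large $n$ all $b_r$ are positive, and the dependence
on $n$ is polynomial, so the term also vanishes at $n=0$. Only a constant
remains. It is fixed by the one-loop \dr\ matching, which is purely
logarithmic.

Let integrating out the heavy fields turn the kinetic term of a light
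multiplet into $Z_i\phi_i^\dagger e^{2gV}\phi_i$. In the normalization of
the unified theory, the low-energy holomorphic coupling is then
${\cal H}_r+\langle\ln Z\rangle_r$. To all orders it equals$^{7}$
$$
{\cal H}+\sum_{\rm chiral}\ell_r\ln{\mu\over m}
-2\sum_{\rm vector}\ell_r\ln{\mu\over M/g}\ .
$$
The sums run over the heavy multiplets, excluding Goldstone multiplets.
Symbols without the index $r$ refer to the unified group. Since
$\sum_{\rm vector}\ell_r=C-C_r$, we obtain
\begin{equation}
\boxed{\ {1\over a_r}={1\over a}+\theta_r-2C_r\ln{a_r\over a}
-2\langle\ln Z\rangle_r+2(F-F_r)\ }
\label{master}
\end{equation}
where
$\theta_r=2\sum_{\rm vector}\ell_r\lb M^2-\sum_{\rm chiral}\ell_r\lb m^2$
is the one-loop threshold. The function $F$ is Eq.~(\ref{F}) for the
unified theory. The functions $F_r$ are those of the MSSM, whose Yukawa
couplings are $Y_{ijk}/\sqrt{Z_iZ_jZ_k}$. With $Z_i$ known at two loops,
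Eq.~(\ref{master}) is the complete three-loop matching condition.

\section{The wave-function factors}

We obtain $Z_i$ from the effective K\"ahler potential. Let $R^A$ be the
generators and $W$ the matrix of second derivatives of the superpotential.
We use the supersymmetric 't~Hooft--Feynman gauge of Ref.~10. In a flat
background $\phi$, the vector and chiral squared mass matrices are
$$
M^2_{AB}=2g^2\phi^\dagger R^AR^B\phi,\qquad
{\cal M}^2=W^\dagger W+2g^2(R^A\phi)(R^A\phi)^\dagger .
$$
Call their eigenvalues $x_A$ and $x_i$. The Goldstone multiplets and the
ghosts share the vector masses. With $h(x)=x(2-\lb x)$, the one-loop
potential is$^{10,12}$
\begin{equation}
16\pi^2K^{(1)}=\tfrac12{\rm tr}\,h(W^\dagger W)-{\rm tr}\,h(M^2).
\label{K1}
\end{equation}
At two loops we find, in the mass basis,
\begin{equation}
16\pi^2K^{(2)}=\tfrac16\sum|y_{ijk}|^2I(x_i,x_j,x_k)
-a\sum|R^A_{ij}|^2I(x_i,x_j,x_A)+a\sum f_{ABC}^2I(x_A,x_B,x_C).
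\label{K2}
\end{equation}
Here $I$ is the minimally subtracted vacuum sunset integral, which is known
in closed form.$^{13}$ It satisfies
$$
{\partial I(x,y,z)\over\partial\ln\mu^2}=-h(x)-h(y)-h(z),\qquad
I(0,0,x)=x\Bigl(-\tfrac12\lb^2x+2\lb x-\tfrac52-{\pi^2\over6}\Bigr).
$$

To derive Eq.~(\ref{K2}), note that a two-loop graph contributes to $K$
only if it has equal numbers of $D$'s and $\bar D$'s, and at least four of
each. In this gauge the vector propagator has none. The ghost propagators,
the $\langle\Phi\bar\Phi\rangle$ propagator and the vertices of the
Yang--Mills action have two of each. The $\langle\Phi\Phi\rangle$
propagator has only $\bar D^2$, and a superpotential vertex removes one
$D^2$ or $\bar D^2$.

Every figure-eight graph then has a loop with too few derivatives. The
ghost--Higgs vertex from the gauge fixing can be closed only with a
$\langle\Phi\Phi\rangle$ line, which unbalances the count. Four sunsets
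remain, built from two Yukawa, two $\bar\Phi V\Phi$, two $V^3$, or two
ghost--vector vertices. Each has exactly four $D$'s and four $\bar D$'s,
so its $D$-algebra gives a pure number with no momentum in the numerator.
The counterterms inserted in $K^{(1)}$ supply the subtractions in $I$.
Hence $K^{(2)}$ has the form (\ref{K2}), with universal constants
$k_1,k_2,k_3$ in place of $\frac16,-1,1$.

These constants are fixed by the $\mu$-independence of
$\phi^\dagger\phi+K^{(1)}+K^{(2)}$. We run the masses in $K^{(1)}$ and use
$xh'=h-x$. Writing $c(i)$ for the Casimir of the full gauge group in this
equation only, the two-loop terms give
\begin{align*}
0={}&\sum_ih(x_i)\Bigl[\gamma_i^{(1)}-3k_1\sum_{jk}|y_{ijk}|^2-2k_2a\,c(i)\Bigr]
-a\sum_Ah(x_A)\Bigl[b+k_2\langle1\rangle+3k_3C\Bigr]\\
&-\sum_i\gamma^{(1)}_ix_i+ab\sum_Ax_A-16\pi^2\phi^\dagger\gamma^{(2)}\phi ,
\end{align*}
up to a K\"ahler transformation. The first line imposes four conditions on
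three constants, with the unique solution $k_1=\frac16$, $k_2=-1$, $k_3=1$.
The second line then reproduces $\gamma^{(2)}$ of Eq.~(\ref{gam}), which
is an independent check.

The first two terms of Eq.~(\ref{K2}) agree with Ref.~10. The third is
absent there: the only structure-constant term in that work vanishes when
$M^2$ is symmetric. The third term is needed for the $\mu$-independence
just shown. It is also needed in pure $N=2$ Yang--Mills theory, where it
cancels the second term, as the non-renormalization theorem requires.

Now set $\phi=v+\psi$, where $v$ breaks SU(5) and $\psi$ is a light field,
and keep the terms of order $\psi^\dagger\psi$. The light states acquire
small squared masses $\delta$, for which
\begin{equation}
I(\delta,y,z)=I(0,y,z)-J(\delta)\,{J(y)-J(z)\over y-z}
+\delta\,\tilde I(y,z)+O(\delta^2\ln\delta),
\label{soft}
\end{equation}
where $J(x)=x(\lb x-1)$. This defines $\tilde I$. In particular,
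$$
\tilde I(0,x)=\tfrac12\lb^2x-\tfrac12+{\pi^2\over6},\qquad
\tilde I(x,x)=\tfrac12\lb^2x+\lb x+\tfrac32 .
$$
Since $\delta\,h'(\delta)=-J(\delta)$, the $J(\delta)$ terms are exactly
those generated in the MSSM's own $K^{(1)}$ by the one-loop shifts of its
parameters. The sunsets with three light lines form its own $K^{(2)}$.
After both are dropped, what remains is $Z_\psi\psi^\dagger\psi$.

One-particle-reducible graphs do not affect this. The heavy vectors are
neither singlets nor in the representation of a light field, so their
tadpoles contribute first at order $|\psi|^4$. Tadpoles of light vectors
belong to the MSSM.

A single $\psi$ is not $D$-flat, so $M^2$ acquires an antisymmetric part
proportional to $\psi^\dagger R^A\psi$. By gauge invariance this can only
add to $Z_i$ a multiple of the hypercharge $Y_i$. At one loop the multiple
is zero, being the trace of an antisymmetric matrix with a symmetric one.
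At two loops it drops out of Eq.~(\ref{master}), because
$\langle Y\rangle_r=0$.

Equations (\ref{F})--(\ref{soft}) determine the three-loop threshold in
any renormalizable SU(5) model that reduces to the MSSM.

\section{Minimal SU(5)}

We take the kinetic term ${\rm tr}\,\Sigma^\dagger\Sigma$ and the Higgs
superpotential
$$
\tfrac12m\,{\rm tr}\,\Sigma^2+\tfrac13\kappa\,{\rm tr}\,\Sigma^3
+\bar H(m_H+\lambda\Sigma)H,\qquad
\langle\Sigma\rangle=v_0\,{\rm diag}(2,2,2,-3,-3),
$$
with $m_H$ tuned to leave the doublets $H_u,H_d$ light. We keep the
third-generation couplings $\lambda_t$ and $\lambda_b=\lambda_\tau$.
The heavy states and their squared masses are:
\begin{itemize}
\item the heavy vectors and the Goldstone multiplets $G$, with
$X=|5gv_0|^2$;
\item the color triplets $T_u,T_d$, with $T=M_{H_3}^2=|5\lambda v_0|^2$;
\item the octet and the weak triplet $\Sigma_3$, with $S=|5\kappa v_0|^2$;
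\item the singlet $\Sigma_1$, with $s=S/25$.
\end{itemize}
With $C_r=(0,2,3)$ and $\tau_r=(\frac25,0,1)$, the one-loop threshold is
$$
\theta_r=2(5-C_r)\lb X-C_r\lb S-\tau_r\lb T .
$$
From here on $c=\sum_rc_r$, and $\bar c$ is the SU(5) Casimir minus $c$.

It helps to sort the couplings of $\psi$ into channels $(j,n)$ with
weights $\omega$. In a Yukawa channel, $j$ has no superpotential mass,
$n$ has squared mass $x_n$ and mass partner $\bar n$, and
$\omega=\sum|y_{\psi jn}|^2$. In a gauge channel, $n$ is a vector and $j$
is the state $R^n\psi$. The light gauge channels have $j=\psi$ and
$\omega=-2ac_r$. The heavy ones have $\omega=-2aw$, with $w$ listed in
Table~1.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|cc|l|l}
$\psi$&$c$&$\bar c$&heavy gauge: $j\,(w)$&Yukawa: $(j,n;\omega)$\\ \hline
$Q$&$\frac{21}{10}$&$\frac32$&$U\,(1),\ E\,(\frac12)$&
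$(U,H_u;a_t)\ (D,H_d;a_b)\ (Q,T_u;2a_t)\ (L,T_d;a_b)$\\
$U$&$\frac85$&2&$Q\,(2)$&$(Q,H_u;2a_t)\ (E,T_u;a_t)\ (D,T_d;2a_b)$\\
$E$&$\frac35$&3&$Q\,(3)$&$(L,H_d;2a_b)\ (U,T_u;3a_t)$\\
$D$&$\frac75$&1&$L\,(1)$&$(Q,H_d;2a_b)\ (U,T_d;2a_b)$\\
$L$&$\frac9{10}$&$\frac32$&$D\,(\frac32)$&$(E,H_d;a_b)\ (Q,T_d;3a_b)$\\
$H_u$&$\frac9{10}$&$\frac32$&$T_u\,(\frac32)$&
$(Q,U;3a_t)\ (G,T_d;3a_\lambda)\ (H_d,\Sigma_3;\frac32a_\lambda)\
(H_d,\Sigma_1;\frac3{10}a_\lambda)$\\
$H_d$&$\frac9{10}$&$\frac32$&$T_d\,(\frac32)$&
$(Q,D;3a_b)\ (L,E;a_b)\ (G,T_u;3a_\lambda)$\\
&&&&$(H_u,\Sigma_3;\frac32a_\lambda)\ (H_u,\Sigma_1;\frac3{10}a_\lambda)$
\end{tabular}
\caption{\small Channels of the light fields. For the first two generations
set $a_t=a_b=0$. The pair $(c,\bar c)$ is $(\frac75,1)$ for $T_{u,d}$,
$(2,3)$ for $\Sigma_3$, $(0,5)$ for $\Sigma_1$ and $(\frac52,\frac52)$
for $G$.}
\end{table}

Equation (\ref{K1}) gives at once
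\begin{equation}
Z^{(1)}_\psi=\sum_{x_n\neq0}\omega\,(1-\lb x_n).
\label{Z1}
\end{equation}
At two loops we expand the vector propagator $D=(k^2+M^2)^{-1}$ and the
chiral propagator
$$
{\cal G}=(k^2+W^\dagger W)^{-1}
-{2g^2\over k^2}\,(R^A\phi)\,D_{AB}\,(R^B\phi)^\dagger .
$$
The factors $\psi$ and $\psi^\dagger$ lie either on one line of a sunset
or on two different lines, so $Z^{(2)}=Z_{\rm I}+Z_{\rm II}$.

In the first case the other two lines form a one-loop self-energy $\Pi$.
Let $(y,z)$ denote a bubble with squared masses $y$ and $z$. For a light
chiral field, $\Pi_\psi=\sum\omega\,(x_j,x_n)$, where $x_G=X$. The other
self-energies that occur are
\begin{align}
\Pi_{T_u}&=3a_t(0,0)+a_\lambda\bigl[\tfrac83(T,S)+\tfrac2{15}(T,s)+2(0,X)\bigr]
-a\bigl[\tfrac{14}5(T,0)+2(0,X)\bigr],\nonumber\\
\Pi_{\Sigma_3}&=a_\kappa\bigl[\tfrac65(S,s)+3(X,X)\bigr]+a_\lambda(0,0)
-a\bigl[4(S,0)+6(X,X)\bigr],\nonumber\\
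\Pi_{\Sigma_1}&=a_\kappa\bigl[\tfrac{59}{15}(S,S)+\tfrac1{15}(s,s)
+\tfrac15(X,X)\bigr]+a_\lambda\bigl[\tfrac25(T,T)+\tfrac35(0,0)\bigr]
-10a(X,X),\nonumber\\
\Pi_G&=a_\kappa\bigl[\tfrac{25}6(S,X)+\tfrac1{30}(s,X)\bigr]+a_\lambda(T,0)
-a\bigl[5(X,0)+\tfrac{25}6(S,X)+\tfrac56(s,X)\bigr],\nonumber\\
\Pi_X&=a\bigl[6(0,0)+(T,0)+\tfrac{25}6(S,X)+\tfrac56(s,X)-15(X,0)\bigr],
\nonumber\\
\Pi_r&=a\bigl[b_r(0,0)+C_r(S,S)+\tau_r(T,T)-2(5-C_r)(X,X)\bigr].
\label{Pi}
\end{align}
The last two are for the heavy and light vectors, and $\Pi_{T_d}$ follows
from $\Pi_{T_u}$ by $3a_t\to4a_b$. In each line the coefficients add up to
the SU(5) value of $\gamma^{(1)}$ or of $ab$, as they must.

Define the three momentum structures
$$
p_1={1\over k^2(k^2+x_n)},\qquad p_2={1\over(k^2+x_n)^2},\qquad p_3=p_1-p_2 .
$$
In units of $16\pi^2\omega|\psi|^2$, a Yukawa channel changes the
propagators of $j$, $n$ and $\bar n$ by $-p_1$, $-p_2$ and $p_3$. A gauge
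channel changes those of $j$, $n$ and $G$ by $p_1$, $p_2$ and $-p_3$.
By Eq.~(\ref{K2}), $K$ changes by the integral of
$\delta{\cal G}\,\Pi-\delta D\,\Pi$. Closing a bubble with $p_1$ or $p_2$
gives
$$
\cU_n(y,z)={I(0,y,z)-I(x_n,y,z)\over x_n},\qquad
\cV_n(y,z)=-{\partial I(x_n,y,z)\over\partial x_n}.
$$
For $x_n=0$ both are replaced by $-\tilde I(y,z)$, with $\tilde I(0,0)=0$.
Letting $\cU$ and $\cV$ act linearly on bubbles, we find
\begin{equation}
Z_{\rm I}=\sum_{\rm Yukawa}\omega\Bigl\{\cU_n[\Pi_{\bar n}-\Pi_j]
-\cV_n[\Pi_n+\Pi_{\bar n}]\Bigr\}
+\sum_{\rm gauge}\omega\Bigl\{\cU_n[\Pi_j-\Pi_G]-\cV_n[\Pi_n-\Pi_G]\Bigr\}.
\label{ZI}
\end{equation}
When $x_n=0$, the terms in $\Pi_{\bar n}$ and $\Pi_G$ cancel.

In the second case two lines each mix at first order in $\psi$. Only
chiral lines can do so, and they mix in two ways:
$$
\delta{\cal G}_{jG}={(R^A\psi)_j\over|R^Av|}
\Bigl[{1\over k^2+X}-{1\over k^2+x_j}\Bigr],\qquad
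\delta{\cal G}_{\bar nj}={Y_{\psi jn}\psi\over m_n}
\Bigl[{1\over k^2+x_n}-{1\over k^2}\Bigr].
$$
The first formula uses the gauge invariance of the superpotential and
$|R^Av|^2=X/2g^2$. The second applies to Yukawa channels with $x_n\ne0$ and
$j\ne G$; we mark sums over these with a prime. A pair of mixings gives
the finite integral
$$
\cD(x,x';y,y';z)=I(x,y,z)-I(x',y,z)-I(x,y',z)+I(x',y',z),
$$
for which $\cD(x,0;x,0;0)=\pi^2x/3$.

In the gauge sunset the vector must be light and the two mixings must be
alike. The group factors are $\frac12(c_j+\frac52-c_\psi)$ and
$\frac12(c_j+c_n-c_\psi)$ for the two kinds. In the Yukawa sunset, one
mixing of each kind is reduced by the identity
$Y_{ijk}(R^Av)_k=-(WR^A+R^{A\,T}W)_{ij}$ to the group factor
$\frac12(\bar c_j-\bar c_n-\bar c_\psi)$. Two mixings of the first kind
are forbidden there by the charge assignments. Therefore
\begin{align}
Z_{\rm II}={}&{a\over X}\sum_{\rm heavy\ gauge}\omega\,
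(c_j+\tfrac52-c_\psi)\,\cD(X,x_j;X,x_j;0)
-{\pi^2a\over3}{\sum}'\omega\,(c_j+c_n-c_\psi)\nonumber\\
&-{2a\over X}{\sum}'\omega\,(\bar c_j-\bar c_n-\bar c_\psi)\,
\cD(X,x;x_n,0;z)+Z_Y ,
\label{ZII}
\end{align}
where $(x,z)=(0,0)$ for matter and $(x,z)=(T,X)$ for the doublets.

The term $Z_Y$ comes from two mixings of the second kind in the Yukawa
sunset. For matter it is the interference between different
triplet-exchange channels of $QQQL$ and $UUDE$. These operators vanish for
a single generation, so the interference has minus the weight of the
squared channels. This gives
\begin{equation}
Z_Y=-{\pi^2\over3}\,(6,4,6,2,6)\,a_ta_b\qquad\hbox{for }(Q,U,E,D,L).
\label{ZYm}
\end{equation}
For a doublet the group factor is
$\psi^\dagger t^Bt^At^Bt^A\psi/(m_Am_B^*)$, with $t^A=\sqrt2R^A$. Its
numerator is $-\frac34$ for $\Sigma_3\Sigma_3$, $\frac9{20}$ for each
ordering of $\Sigma_3\Sigma_1$, and $\frac9{100}$ for $\Sigma_1\Sigma_1$.
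Since $m_{\Sigma_3}=5m_{\Sigma_1}$,
\begin{equation}
Z_Y=a_\lambda^2\Bigl[{9\over2S}\,\cD(S,0;s,0;0)-{11\pi^2\over50}\Bigr]
\qquad\hbox{for }H_u,H_d .
\label{ZYh}
\end{equation}
Equations (\ref{master}) and (\ref{Z1})--(\ref{ZYh}) give the three-loop
threshold of minimal SU(5) for arbitrary $X$, $T$, $S$ and $\mu$.

As a check, remove the matter and set $\lambda=g$, $\kappa=0$. The theory
then has $N=2$ supersymmetry, and we must find $Z_H=1$. Indeed, the doublet
and triplet self-energies vanish, $\Pi_G=\Pi_X$, and $\Pi_{\Sigma_{1,3}}$
equal those of the corresponding light vectors. The Yukawa and gauge
channels cancel, and $Z_{\rm II}=0$.

The terms in $Z_{\rm II}$ contain no $\ln\mu$, so we test them separately.
Let $\psi$ be the component of a second adjoint $\Sigma'$ along
$\langle\Sigma\rangle$, and suppose a flavor symmetry makes $K$ a function
of $|v|^2+|\psi|^2$. Then $Z^{(2)}$ is simply a derivative of
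Eq.~(\ref{K2}). We quote it in units of $a^2$ at $\mu^2=X$.

In SU(5) with only the two adjoints and no superpotential, the derivative
is $25+25\pi^2/3$. The channel formulas give $Z_{\rm I}=25+25\pi^2$ and
$Z_{\rm II}=-50\pi^2/3$, in agreement. Next take U(5), with superpotential
$g(\bar H\Sigma H+\bar H'\Sigma'H)$ and
$\langle\Sigma\rangle\propto{\rm diag}(1,1,1,0,0)$. The part of the
derivative due to the fundamentals is $-\frac32-\pi^2/2$. The channel
formulas give $Z_{\rm I}=-\frac32-5\pi^2/6$, and the second and third terms
of Eq.~(\ref{ZII}) give $-\pi^2$ and $4\pi^2/3$. The two again agree.

\section{Small $\tan\beta$}

The prediction for $\alpha_s$ is controlled by
$$
\Delta=\sum_r{e_r\over a_r},\qquad e_r=(5,-12,7),
$$
which does not run at one loop. At $\mu=M_{\rm GUT}$ it equals
$7[(1+\varepsilon_g)^{-2}-1]/a_1$. Its one-loop value is $3\ln(X^2S/T^3)$,
and imposing $\theta_1=\theta_2$ returns Eq.~(\ref{old}). At leading order
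in the MSSM running, a change in $\Delta$ moves the predicted
$\alpha_s(M_Z)$ by $-\alpha_s^2\,\delta\Delta/28\pi$.

We evaluate the higher orders at $X=T=S=\mu^2$. Here
$a_\lambda=a_\kappa=a$ and all $\theta_r$ vanish, so the new terms make up
the whole threshold. In units $\mu=1$ the integrals follow, by scaling and
differentiation, from
\begin{align*}
I(s,1,1)&=-5-\tfrac52s+2s\ln s
+2\sqrt{s(4-s)}\ {\rm Cl}_2\bigl(2\arcsin\tfrac12\sqrt s\bigr),\\
I(0,s,1)&=(1-s)\bigl[{\rm Li}_2(s)+\ln s\,\ln(1-s)-\tfrac16\pi^2\bigr]
-\tfrac52(1+s)+2s\ln s .
\end{align*}
At $s=1/25$ these are $-4.94158$ and $-4.27171$, while
$I(1,1,1)=-3.98414$. The derivatives of $I(s,1,1)$ with respect to its
first and second arguments are $1.42779$ and $-0.39497$. The resulting
factors are given in Table~2.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|rrrrrr}
&one loop&$a^2$&$aa_t$&$aa_b$&$a_t^2$&$a_ta_b$&$a_b^2$\\ \hline
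$Q$&$-3a+2a_t+a_b$&22.853&40.223&14.636&$-25.435$&$-7.449$&$-13.500$\\
$U$&$-4a+a_t+2a_b$&32.477&$-5.343$&42.912&$-4.920$&$-1.159$&$-39.159$\\
$E$&$-6a+3a_t$&42.476&56.629&$-29.639$&$-51.239$&$-0.870$&6.870\\
$D$&$-2a+2a_b$&3.919&0&22.722&0&$-8.290$&$-20.290$\\
$L$&$-3a+3a_b$&18.253&0&39.722&0&$-15.870$&$-45.239$\\
$H_u$&$2.7657a$&51.417&$-43.348$&$-69.525$&10.304&10.304&0\\
$H_d$&$2.7657a$&51.417&$-52.144$&$-53.218$&0&10.304&13.739
\end{tabular}
\caption{\small The expansion of $\ln Z_\psi$ through two loops at
$X=T=S=\mu^2$.}
\end{table}

At two loops Eq.~(\ref{master}) reads
$1/a_r-1/a=\cA-\cA_r-2\langle Z^{(1)}\rangle_r$, where
\begin{gather*}
\cA=-48.6a+6a_t+7a_b,\qquad \cA_1=-15.48a+2.6a_t+3.2a_b,\\
\cA_2=-25.4a+3a_t+4a_b,\qquad \cA_3=-12.6a+2a_t+2a_b .
\end{gather*}
Hence
$$
{1\over a_r}-{1\over a}=(13.961,\ 7.269,\ 0)\,a-(2.2,\ 3,\ 1)(a_t+a_b).
$$

At three loops there are four contributions to $\Delta$, listed in
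Table~3. The unified function $F$ cancels because $\sum e_r=0$. The
multiplets $Q,U,E,D,L$ and each doublet enter the sum over $\ln Z$ with
weights $\sum_re_r\ell_r=-\frac{21}2,\frac{15}2,3,\frac92,-\frac92$ and
$-\frac92$.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|rrrrrr}
&$a^2$&$aa_t$&$aa_b$&$a_t^2$&$a_ta_b$&$a_b^2$\\ \hline
$-2C_r\ln(a_r/a)$&$-348.9$&102.0&102.0&0&0&0\\
two-loop part of $-2\langle\ln Z\rangle_r$
&526.2&$-274.4$&$-1110.2$&$-60.2$&$-16.6$&161.8\\
second-order part of $-2F_r$&$-621.2$&142.4&201.2&$-37.0$&3.0&$-73.0$\\
Yukawa thresholds in $-\cA_r$&0&38.1&52.2&$-27.0$&$-66.0$&$-54.0$
\end{tabular}
\caption{\small Three-loop contributions to $\Delta$ at $X=T=S=\mu^2$.}
\end{table}

Adding them, we obtain
\begin{equation}
\boxed{\ \begin{aligned}
\Delta={}&-17.42\,a+18\,a_t+18\,a_b\\
&-444\,a^2+8\,aa_t-755\,aa_b-124\,a_t^2-80\,a_ta_b+35\,a_b^2 .
\end{aligned}\ }
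\label{Delta}
\end{equation}
The first line is the two-loop term and the second is the three-loop term.

For small $\tan\beta$ we take $g^2/4\pi=1/25$, $\lambda_t=0.5$ and
$\lambda_b=0$. The two lines of Eq.~(\ref{Delta}) are then $-0.027$ and
$-0.005$. Together they raise $\alpha_s$ by $5\times10^{-6}$. Equivalently,
they lower the triplet mass inferred from unification by $0.2\%$.

The same table gives the Yukawa threshold, since
$\lambda_b/\lambda_\tau=(Z_LZ_E/Z_QZ_D)^{1/2}$. At the scale $\mu^2=X$,
\begin{align}
\ln(1+\varepsilon_b)={}&-2a+\tfrac12a_t
+16.98\,a^2+8.20\,aa_t-13.64\,aa_b\nonumber\\
&-12.90\,a_t^2-0.50\,a_ta_b-2.29\,a_b^2 .
\label{eb}
\end{align}
The one-loop correction was studied by Wright.$^{14}$ For the couplings
above it is $-0.56\%$, and the two-loop terms add $+0.02\%$.

Equations (\ref{master}) and (\ref{K2}) apply equally to the missing
doublet model. They show that its constant $-4\%$ correction,$^{1,2}$ which
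is part of $\theta_r$, keeps its form at higher orders when the masses are
running masses. We have not carried out the sums over the {\bf 75} and
{\bf 50} needed for the $Z_i$ of that model.

\section{Large $\tan\beta$}

We now keep the same gauge coupling and heavy masses, and take
$\lambda_b=\lambda_t=0.5$. The gauge and Yukawa parts of the two-loop term
in Eq.~(\ref{Delta}) nearly cancel, leaving $+0.002$. The three-loop term
has no such cancellation, because the large coefficient of $aa_b$ has the
same sign as that of $a^2$. It equals $-0.009$. A two-loop calculation
would therefore give the wrong sign for the threshold at this point.

The net effect is nevertheless very small: $\alpha_s$ increases by
$1\times10^{-6}$. The two-loop part of Eq.~(\ref{eb}) is $+0.01\%$, far
below the $\tan\beta$-enhanced weak-scale correction to the bottom mass
discussed in Ref.~1.

\section{Conclusion}

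We have extended the GUT threshold correction to the supersymmetric gauge
couplings from one loop to three. The general result is
Eq.~(\ref{master}), with the scheme function (\ref{F}) and the K\"ahler
potential (\ref{K2}). For minimal SU(5) we reduced it to sunset integrals
for arbitrary heavy masses, keeping the gauge, Higgs-sector and
third-generation Yukawa couplings.

At the two reference points the new terms change $\alpha_s$ by less than
$10^{-5}$ and $\lambda_b/\lambda_\tau$ by about $10^{-4}$. Higher orders at
the GUT scale thus cannot supply the percent-level threshold that Ref.~1
required for light superpartners, at least for a degenerate heavy spectrum.
Split spectra bring logarithms of mass ratios, which are contained in
Eqs.~(\ref{Z1})--(\ref{ZYh}). A prediction of $\alpha_s(M_Z)$ at the full
accuracy of Eq.~(\ref{master}) also needs four-loop running and three-loop
matching at the superpartner scale, which we have not attempted.

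\section*{References}
\begin{enumerate}\small\itemsep0pt
\item D.~Pierce, hep-ph/9508219; J.~Bagger, K.~Matchev and D.~Pierce,
Phys.\ Lett.\ B348 (1995) 443.
\item J.~Hisano, H.~Murayama and T.~Yanagida, Phys.\ Rev.\ Lett.\ 69 (1992)
1014; K.~Hagiwara and Y.~Yamada, Phys.\ Rev.\ Lett.\ 70 (1993) 709.
\item W.~Martens, L.~Mihaila, J.~Salomon and M.~Steinhauser,
arXiv:1008.3070, and references therein.
\item A.~Kurz, M.~Steinhauser and N.~Zerf, arXiv:1206.6675.
\item W.~Martens, arXiv:1011.2927.
\item J.~Ellis, J.~L.~Evans, S.~Hor, N.~Nagata and K.~A.~Olive,
arXiv:2603.22418; S.~Hor, N.~Nagata and T.~T.~Yanagida, arXiv:2610.01613.
\item M.~Shifman, hep-ph/9606281; M.~Shifman and A.~Vainshtein,
Nucl.\ Phys.\ B277 (1986) 456.
\item N.~Arkani-Hamed, G.~F.~Giudice, M.~A.~Luty and R.~Rattazzi,
hep-ph/9803290.
\item I.~Jack, D.~R.~T.~Jones and C.~G.~North, hep-ph/9609325;
I.~Jack, D.~R.~T.~Jones and A.~Pickering, hep-ph/9805482,
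Eqs.~(3)--(6) and (25).
\item S.~Groot Nibbelink and T.~S.~Nyawelo, hep-th/0511004;
T.~S.~Nyawelo and S.~Groot Nibbelink, hep-th/0609061, Eq.~(5).
\item R.~V.~Harlander, D.~R.~T.~Jones, P.~Kant, L.~Mihaila and
M.~Steinhauser, hep-ph/0610206.
\item M.~T.~Grisaru, M.~Ro\v cek and R.~von Unge, hep-th/9605149;
A.~Brignole, hep-th/0001121.
\item C.~Ford, I.~Jack and D.~R.~T.~Jones, Nucl.\ Phys.\ B387 (1992) 373.
We use the normalization of S.~P.~Martin, hep-ph/0111209.
\item B.~D.~Wright, hep-ph/9404217.
\end{enumerate}

\end{document}
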